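\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\xrightarrow}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\tctl}{\textsf{TCTL}}
\newcommand{\tctlint}{\textsf{TCTL}$_c^{\mathrm{int}}$}
\newcommand{\aexp}{AEXP(poly)}
\newcommand{\Div}{\mathit{Div}}

\title{Interrupt Timed Automata: Optimal Bounds for Verification}
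\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of reachability for Interrupt Timed Automata (ITA). B\'erard, Haddad and Sassolas placed this problem in NEXPTIME, and in PTIME for a fixed number of clocks. We prove that it is NEXPTIME-complete, even without updates and timing policies, and NL-complete for every fixed number of clocks. For an ITA $\A$ with $n$ clocks we build a class automaton with $|\A|^{2^{O(n)}}$ states. This size is optimal, and so is the resulting running time unless the Exponential Time Hypothesis fails.

We then consider branching time. Model checking \tctl{} with constraints on the clocks of the model, known to be in 2-EXPTIME, is complete for alternating exponential time with polynomially many alternations. With one formula clock the problem is undecidable, already for ITA with two clocks. This proves a strong form of a conjecture of the same authors.

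Finally, we prove their conjecture that every additional clock increases the expressive power of ITA, and we show that auxiliary clocks make reachability EXPSPACE-complete.
\end{abstract}

\section{Introduction}

\subsection{Context}

A timed automaton~\cite{AD94} cannot suspend a clock, and allowing it to do so makes reachability undecidable~\cite{HKPV98}. Interrupt Timed Automata (ITA)~\cite{BH09,BHS12} keep decidability by arranging the clocks in levels. Only the clock of the current level runs, lower clocks are frozen, and higher clocks are null. Guards and updates are linear.

The reference results on this model are due to B\'erard, Haddad and Sassolas~\cite{BHS12}. They show that the untimed language of an ITA is regular, and that reachability is in NEXPTIME, and in PTIME for a fixed number of clocks. They also give a 2-EXPTIME algorithm for \tctlint, a branching time logic that constrains the clocks of the model. They leave open the matching lower bounds. They conjecture that $n+1$ clocks are more expressive than $n$, and that \tctl{} is undecidable with two or more formula clocks. (The latter had been claimed in~\cite{BHS10}; the claim was withdrawn in~\cite{BHS12}.)

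Later work extended the model. With auxiliary clocks, reachability is in 2-EXPTIME, and it is PSPACE-complete for a fixed number of levels~\cite{BHJL16}. With polynomial guards and updates it is in 2-EXPTIME~\cite{BHPSS21}. B\'erard and Haddad~\cite{BH22} improved this to EXPSPACE and gave a PSPACE lower bound. To our knowledge, no lower bound beyond PSPACE was known for reachability in any of these models.

\subsection{Contributions}

Table~\ref{tab:results} compares our results with the earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
 & Previously & This paper\\
\hline
Reachability & in NEXPTIME~\cite{BHS12} & NEXPTIME-complete\\
\quad with a fixed number of clocks & in PTIME~\cite{BHS12} & NL-complete\\
\quad with auxiliary clocks & in 2-EXPTIME~\cite{BHJL16} & EXPSPACE-complete\\
Class automaton, $n$ clocks\rule{0pt}{3.2ex} & $|\A|^{2^{O(n^2)}}$ states~\cite{BHS12} & $|\A|^{2^{\Theta(n)}}$ states\\
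Model checking \tctlint & in 2-EXPTIME~\cite{BHS12} & \aexp-complete\\
Model checking \tctl & open & undecidable\\
\hline
\end{tabular}
\caption{Summary of the bounds.}\label{tab:results}
\end{table}

\paragraph{Reachability problem.}
In Section~\ref{sec:class} we refine the class graph of~\cite{BHS12}. We name each class by a sample point, in the manner of Ferrante and Rackoff~\cite{FR75}, and we never write its coordinates down. A class then fits in $2^{O(n)}\log|\A|$ bits.

In Section~\ref{sec:reach} we show that $O(m)$ levels can simulate $2^m$ steps of a Turing machine, which gives the lower bounds. The simulation uses the recursive halving of Savitch~\cite{Sav70}, with one copy of a subroutine serving two calls as in Fischer and Rabin~\cite{FR74}. The closest use of this scheme that we know is by R\"ummer, Hojjat and Kuncak~\cite{RHK13}, for recursion-free Horn clauses over the integers. Our observation is that the levels of an ITA can serve as the call stack, even when no update is available.

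\paragraph{Model checking over ITA.}
In Section~\ref{sec:mc} we prove that \tctlint{} has exactly the complexity of the first-order theory of real addition, which was determined by Berman~\cite{Ber80}. The main work is the upper bound: a formula changes its truth value only exponentially often while time elapses, so it has short witnesses. We then prove that \tctl{} is undecidable with one formula clock and two model clocks. Expressing divisibility by the duration of a loop is an idea known from parametric timed automata~\cite{BR07}. The difficulty here is to handle arbitrarily many variables with two clocks.

\paragraph{Expressiveness.}
Section~\ref{sec:lang} shows that the size of our class automaton is optimal and that the hierarchy by number of clocks is strict.

\paragraph{Extensions.}
Section~\ref{sec:aux} settles the complexity of reachability for the ITA with auxiliary clocks of~\cite{BHJL16}.

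\section{Interrupt Timed Automata}\label{sec:def}

\subsection{Notations}

An \emph{expression} over the clocks $x_1,\dots,x_n$ is a term $C=a_1x_1+\dots+a_nx_n+b$ with rational coefficients. Its \emph{level} is the largest $k$ with $a_k\neq0$, or $0$ if $C$ is constant. If $C$ has level $k\ge1$, its \emph{root} is the expression $\rt(C)=x_k-C/a_k$, of level less than $k$. The sign of $C$ is determined by the position of $x_k$ relative to $\rt(C)$. A \emph{constraint} has the form $C\bowtie0$ with ${\bowtie}\in\{<,\le,=,\ge,>\}$.

A \emph{substitution} is a tuple $\mu=(\mu_1,\dots,\mu_n)$ of expressions, and $C[\mu]$ is obtained from $C$ by replacing each $x_i$ with $\mu_i$. For a valuation $v\in\R^n$, we write $v(C)$ for the value of $C$, and we set $v[\mu]=(v(\mu_1),\dots,v(\mu_n))$. Thus $v[\mu](C)=v(C[\mu])$.

\subsection{The model}

\begin{definition}[\cite{BHS12}]
An \emph{ITA} $\A$ with $n$ clocks has a finite alphabet $\Sigma$, a finite set $Q$ of states, an initial state $q_0$ and a set of final states. Each state $q$ has a level $\lambda(q)\in\{1,\dots,n\}$, a policy (\emph{lazy}, \emph{urgent} or \emph{delayed}) and a set of atomic propositions. There are finitely many transitions $q\tr{\varphi,a,u}q'$, where $a\in\Sigma\cup\{\eps\}$ and:
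\begin{itemize}
\item the guard $\varphi$ is a conjunction of constraints of level at most $\lambda(q)$;
\item the update $u$ is a substitution. For $i\le\min(\lambda(q),\lambda(q'))$, either $u_i=x_i$ or $u_i$ has level less than $i$. For all other $i$, $u_i=0$.
\end{itemize}
\end{definition}

A transition \emph{assigns} $x_i$ if $u_i\ne x_i$. An ITA is \emph{plain} if all its states are lazy and no transition assigns a clock $x_i$ with $i\le\min(\lambda(q),\lambda(q'))$. We write $|\A|$ for the size of $\A$, with constants in binary.

A \emph{configuration} is a triple $s=(q,v,\beta)$, where $v(x_i)=0$ for $i>\lambda(q)$, and $\beta\in\{\top,\bot\}$ records whether time has elapsed in $q$. The initial configuration is $(q_0,\mathbf 0,\bot)$. There are two kinds of steps.
\begin{description}
\item[Time steps.] A delay $d>0$, allowed when $q$ is not urgent, adds $d$ to $x_{\lambda(q)}$ and sets $\beta$ to $\top$. The result is written $s+d$. The null delay is always allowed, and $s+0=s$.
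\item[Discrete steps.] A transition $q\tr{\varphi,a,u}q'$ leads from $s$ to $(q',v[u],\bot)$ if $v\models\varphi$. If $q$ is delayed, it also requires $\beta=\top$.
\end{description}

A \emph{run} alternates time steps and discrete steps. It starts with a time step and, if finite, ends with one. We call its time steps \emph{visits}. A visit of duration $d$ from $s$ has \emph{entry} $s$, and it \emph{meets} the configurations $s+d'$ for $0\le d'\le d$. A run \emph{stays in} a set if it meets only configurations of that set.

The timed language of $\A$ consists of the sequences of letters, with their dates, read by runs from the initial configuration to a final state. Erasing the dates gives the untimed language. The \emph{reachability problem} asks whether some run from the initial configuration reaches a given state.

\section{A smaller class automaton}\label{sec:class}

\subsection{Construction of the expressions}

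Let $R_j$ consist of $0$ and of the expressions that $\A$ assigns to $x_j$. Fix a finite set $G$ of expressions that contains those of the guards, and also $x_j-D$ for all $j$ and all $D\in R_j$. In particular $x_j\in G$. Let $N\ge\max(2,n)$ bound the total size of $\A$ and $G$. Define inductively
\[
F_j=\{x_j\}\cup\{D(f_1,\dots,f_{j-1})\mid D\in R_j,\ f_1\in F_1,\dots,f_{j-1}\in F_{j-1}\},
\]
and view $M=F_1\times\dots\times F_n$ as a set of substitutions. Similar sets serve in~\cite{BHS12} to postpone updates.

\begin{lemma}\label{lem:monoid}
The set $M$ contains the identity and the updates of $\A$. It is closed under composition, its elements do not increase the level of an expression, and $|M|\le2^{N^{O(1)}}$.
\end{lemma}

\begin{proof}
We have $R_j\subseteq F_j$, and the elements of $F_j$ have level at most $j$. For $\mu\in M$ and $f\in F_j$, induction on $j$ gives $f[\mu]\in F_j$, because $x_j[\mu]=\mu_j$ and $D(f_1,\dots,f_{j-1})[\mu]=D(f_1[\mu],\dots,f_{j-1}[\mu])$.

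Let $\delta$ be the product of the denominators occurring in updates. Let $K\ge1$ bound the sum of the absolute values of the coefficients of any assigned expression. Both numbers are at most $2^{O(N)}$. By induction, the coefficients of an element of $F_j$ are multiples of $\delta^{-j}$ of absolute value at most $K^j$. Hence $|M|\le(2(K\delta)^n+1)^{n(n+1)}$.
\end{proof}

Put $H^n=\{C[\mu]\mid C\in G,\ \mu\in M\}$ and, for $k=n,\dots,1$,
\[
H^{k-1}=H^k\cup\{(\rt(C)-\rt(C'))[\mu]\mid C,C'\in H^k\text{ of level }k,\ \mu\in M\}.
\]
Let $H=H^0$. The expressions added to $H^k$ have level less than $k$, so every expression of level $k$ in $H$ already belongs to $H^k$. With Lemma~\ref{lem:monoid}, this gives two properties.
\begin{description}
\item[(H1)] $G\subseteq H$, and $C[\mu]\in H$ whenever $C\in H$ and $\mu\in M$.
\item[(H2)] If $C,C'\in H$ have the same level $k\ge1$, then $\rt(C)-\rt(C')\in H$.
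\end{description}
The roots of the expressions of level $k$ in $H$ are called \emph{$k$-roots}. Note that $0$ is one of them.

Following the inductive definitions, we describe an expression by a tree whose nodes carry an operation or a pointer into the input. An element of $F_j$ needs at most $2^{j-1}$ nodes, so an element of $M$ needs $O(2^n)$ nodes. If $t_k$ nodes suffice for $H^k$, then $t_n=O(2^n)$ and $t_{k-1}\le2t_k+O(2^n)$. So each element of $H$ has a \emph{description} of height $O(n)$ that takes $2^{O(n)}\log N$ bits.

\subsection{Construction of the class automaton}

We write $(q,v,\beta)\sim(q,v',\beta)$ when $v(C)$ and $v'(C)$ have the same sign for all $C\in H$. The equivalence classes are simply called \emph{classes}.

In a state of level $k$ it is enough to compare the expressions of level at most $k$. Indeed, the higher clocks are null, and the substitution that replaces them by $0$ belongs to $M$.

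\begin{lemma}\label{lem:bisim}
If $s\sim s'$, then every run from $s$ is matched by a run from $s'$ that uses the same transitions and meets the same classes in the same order.
\end{lemma}

\begin{proof}
Let $v,v'$ be the two valuations and let $k$ be the level of the state. The same guards hold in $v$ and $v'$. Since $v[u](C)=v(C[u])$, property (H1) shows that discrete steps preserve $\sim$.

By (H2), the $k$-roots are ordered in the same way under $v$ and $v'$, and $x_k$ has the same position among them. So some increasing bijection $h$ of $\R$ maps $v(x_k)$ to $v'(x_k)$, and maps the value of each $k$-root under $v$ to its value under $v'$. A delay changes neither these values nor the expressions of level less than $k$. Hence $s+d\sim s'+d'$ whenever $v'(x_k)+d'=h(v(x_k)+d)$.
\end{proof}

A configuration $(q,v,\beta)$ is a \emph{sample} if, for each $i\le\lambda(q)$, the value $v(x_i)$ has the form $(\rho+\rho')/2$ or $\rho\pm1$, where $\rho$ and $\rho'$ are values of $i$-roots under $v$. These values depend only on $v(x_1),\dots,v(x_{i-1})$. So a sample is determined by a \emph{name} consisting of $q$, $\beta$, at most $2n$ descriptions and $n$ tags. A name takes $2^{O(n)}\log N$ bits. The initial configuration is a sample.

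Let $s=(q,v,\beta)$ be a sample of level $k$. Let $B$ consist of $v(x_k)$ and of the values of $k$-roots that exceed it. A \emph{test delay} for $s$ is an allowed delay that brings $x_k$ to $(\rho+\rho')/2$ or to $\rho+1$, with $\rho,\rho'\in B$. Test delays are also named by descriptions.

\begin{lemma}\label{lem:sample}\leavevmode
\begin{enumerate}
\item Every class contains a sample.
\item Every class met by letting time elapse from a sample is met at a test delay. If $d$ is a test delay, every class met up to $d$ is met at a test delay $d'\le d$.
\item Given names for a sample $s$ and a test delay $d$, and a description of $C\in H$, the sign of $C$ in $s+d$ can be computed in space $2^{O(n)}\log N$. It can also be computed in time $2^{N^{O(1)}}$. The same holds for the sign of $C$ after a given discrete step from $s+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Given $v$, we choose $v^*(x_1),v^*(x_2),\dots$ in turn. Suppose that $v$ and $v^*$ give the same signs to the expressions of $H$ of level less than $i$. By (H2), they order the $i$-roots in the same way. So one of the permitted values for $v^*(x_i)$ has the same position among the $i$-roots as $v(x_i)$.

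2. While time elapses, the class is constant on each open interval delimited by $B$. Each of these intervals, and each point of $B$, is reached by a test delay.

3. Descriptions have height $O(n)$, and each node costs $O(n)$ successive arithmetic operations per coefficient. Zero tests give the levels and check that a description is valid. The coordinates of $s$ are obtained in $n$ further stages. The whole computation therefore has depth $n^{O(1)}$.

Keep fractions unreduced. Each arithmetic operation then multiplies bit lengths by at most a constant, so all numbers have at most $2^{n^{O(1)}}N$ bits. This gives the time bound. Each operation is also computable in space logarithmic in the length of its operands. By recomputing bits on demand, we use space $n^{O(1)}\log N$ in addition to the names.
\end{proof}

\begin{theorem}\label{thm:class}
The untimed language of an ITA $\A$ with $n$ clocks is accepted by a finite automaton with $|\A|^{2^{O(n)}}$ states. Reachability can be decided in nondeterministic space $2^{O(n)}\log|\A|$.
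\end{theorem}

\begin{proof}
Take the smallest admissible $G$. The states of the finite automaton are the names of samples. There is an $\eps$-edge from $s$ to $t$ if $s+d\sim t$ for some test delay $d$. There is an edge labelled $a$ from $s$ to $t$ if a discrete step labelled $a$ leads from $s$ to a configuration equivalent to $t$. Initial and final states are inherited from $\A$.

By Lemmas~\ref{lem:bisim} and~\ref{lem:sample}, this automaton accepts the untimed language and reaches the same states of $Q$ as $\A$. An edge can be tested in space $2^{O(n)}\log|\A|$ by enumerating descriptions. So a path can be guessed within that space.
\end{proof}

\section{Complexity of reachability}\label{sec:reach}

Our main result is the following. Its proof occupies this section. We write ETH for the Exponential Time Hypothesis.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item The reachability problem for ITA is \emph{NEXPTIME}-complete.
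\item For every fixed number $n\ge1$ of clocks, it is \emph{NL}-complete.
\item It can be solved in time $|\A|^{2^{O(n)}}$. Unless ETH fails, it cannot be solved in time $f(n)\,|\A|^{2^{o(n)}}$ for any computable function $f$.
\end{enumerate}
All three lower bounds hold for plain ITA.
\end{theorem}

\subsection{Short runs}

The next lemma extends the Counting Lemma of~\cite{BHS12}. It allows arbitrary updates, and it lets the run be confined to a given set, which we need in Section~\ref{sec:mc}.

A \emph{line} is the set of configurations $(q,v,\top)$ obtained by fixing a non-urgent state $q$ and the values of all clocks other than $x_{\lambda(q)}$. We identify it with $\R$.

\begin{lemma}\label{lem:short}
Let $S$ be a set of configurations that intersects every line in a union of at most $J\ge1$ intervals. Put $P=|Q|\,|M|$ and $W=4P^2(PJ+1)$. If some run from $s$ to $s'$ stays in $S$, then one such run has fewer than $(W+1)^n$ discrete steps.
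\end{lemma}

\begin{proof}
Take such a run with the fewest discrete steps. Its visits have pairwise distinct entries.

Consider a \emph{$k$-segment}, that is, a sequence of consecutive visits whose levels are all at least $k$. Let $v$ be its first valuation, and call its visits of level $k$ \emph{low}. We show that at most $W$ visits are low.

In the segment, the clocks $x_1,\dots,x_{k-1}$ change only through updates. They therefore always agree with $v[\mu]$, where $\mu\in M$ is the composition of the updates performed so far. Cut the segment into \emph{blocks} at the steps that assign $x_k$. Inside a block, $x_k$ never decreases.

\emph{At most $2P$ blocks contain a low visit.} An assignment to $x_k$ reads only lower clocks. So $x_k$ also agrees with $v[\mu]$ at the start of each block, and it still does at the entry of the first low visit of the block. At that entry the higher clocks are null. This leaves at most $2P$ possible entries, the factor $2$ accounting for $\beta$.

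\emph{A block contains at most $PJ$ low visits of positive duration.} Such a visit takes $x_k$ from some $a$ to some $a'>a$. The interval $(a,a']$ lies on one of at most $P$ lines, inside one of the at most $J$ connected components of $S$ on that line. Suppose that a later visit of the block, from $b$ to $b'$, uses the same line and the same component. Then $a<a'\le b<b'$, and $(a,b']$ lies in that component. A single delay from $a$ to $b'$ can then replace the two visits and everything between them, which contradicts minimality.

Consequently $x_k$ takes at most $PJ+1$ values at the entries of the low visits of a block. So a block has at most $2P(PJ+1)$ low visits, and the segment has at most $W$.

Let $T_k$ be the largest number of visits in a $k$-segment, with $T_{n+1}=0$. We have shown that $T_k\le W+(W+1)T_{k+1}$. Hence $T_1<(W+1)^n$.
\end{proof}

\subsection{Simulating exponentially many steps}

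A \emph{linear system} $\mathcal S$ of dimension $d$ is a finite set of rules $(a,\psi)$. Here $a\in\Sigma\cup\{\eps\}$, and $\psi(\by,\bz)$ is a conjunction of linear constraints on two $d$-tuples. The rule allows a step labelled $a$ from $\by\in\R_{\ge0}^d$ to $\bz\in\R_{\ge0}^d$ when $\psi(\by,\bz)$ holds.

Given $m\in\N$, we group $(3d+1)(m+1)$ consecutive clocks into \emph{frames} $m,m-1,\dots,0$, in increasing order of level. Frame $i$ consists of three $d$-tuples $\by_i,\bz_i,\bw_i$ followed by one clock $r_i$, in this order.

To \emph{guess} a tuple of consecutive clocks, an ITA passes through one lazy state for each of their levels, linked by unguarded $\eps$-transitions. This gives the clocks arbitrary nonnegative values. The guard of the transition leaving the last state can test these values, and they stay frozen while the run is at higher levels.

\begin{lemma}[Doubling Lemma]\label{lem:double}
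One can build, in time polynomial in $|\mathcal S|$ and $m$, a plain module $\mathcal P_m$ with an entry state $\mathit{in}_m$ and an exit state $\mathit{out}_m$. All its states lie above the levels of $\by_m$ and $\bz_m$. If $\mathit{in}_m$ is entered from a lower level with $\by_m,\bz_m\in\R_{\ge0}^d$, then the words read by runs from there to $\mathit{out}_m$ are exactly the labels of the paths of $2^m$ steps of $\mathcal S$ from $\by_m$ to $\bz_m$.
\end{lemma}

\begin{proof}
We build $\mathcal P_i$ by induction on $i$. The state $\mathit{in}_i$ has the level of the first clock of $\bw_i$, and $\mathit{out}_i$ has the level of $r_i$.

The module $\mathcal P_0$ has one transition from $\mathit{in}_0$ to $\mathit{out}_0$ for each rule $(a,\psi)$, with label $a$ and guard $\psi(\by_0,\bz_0)$.

For $i\ge1$, the module $\mathcal P_i$ contains a single copy of $\mathcal P_{i-1}$. It has two more states $\mathit{first}_i$ and $\mathit{second}_i$ at the level of $r_i$, and the following parts, all labelled $\eps$.
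\begin{enumerate}
\item Starting in $\mathit{in}_i$, it guesses $\bw_i$ and enters $\mathit{first}_i$.
\item Transitions $\mathit{first}_i\tr{r_i=0}g_i$ and $\mathit{second}_i\tr{r_i=1}g_i$ lead to a state $g_i$, where a guess of $\by_{i-1}$ and $\bz_{i-1}$ begins.
\item This guess ends with two transitions to $\mathit{in}_{i-1}$, with respective guards
\[
r_i=0\wedge\by_{i-1}=\by_i\wedge\bz_{i-1}=\bw_i
\qquad\text{and}\qquad
r_i=1\wedge\by_{i-1}=\bw_i\wedge\bz_{i-1}=\bz_i .
\]
\item There are transitions $\mathit{out}_{i-1}\tr{r_i=0}\mathit{second}_i$ and $\mathit{out}_{i-1}\tr{r_i=1}\mathit{out}_i$.
\end{enumerate}

The clock $r_i$ is frozen during a call to $\mathcal P_{i-1}$, so it acts as a return address. A run from $\mathit{in}_i$ to $\mathit{out}_i$ must therefore proceed as follows. It chooses $\bw_i$ and crosses $\mathcal P_{i-1}$ with arguments $(\by_i,\bw_i)$. It returns to $\mathit{second}_i$, which clears all higher frames and preserves $\by_i,\bz_i,\bw_i$. It waits until $r_i=1$, crosses $\mathcal P_{i-1}$ with arguments $(\bw_i,\bz_i)$, and returns to $\mathit{out}_i$. Every $\bw_i\in\R_{\ge0}^d$ can be chosen, so the claim for $i$ follows from the claim for $i-1$. Each stage adds $O(d)$ states and transitions.
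\end{proof}

A \emph{two-stack machine} is a nondeterministic finite control with labelled instructions. Each instruction pushes a given letter on one stack, pops a given letter from one stack, tests one stack for emptiness, or leaves both stacks alone. Such a machine simulates a step of a one-tape Turing machine with a constant number of instructions.

\begin{proposition}\label{prop:sim}
Given a two-stack machine $T$ and $m\in\N$, one can build, in time polynomial in $|T|$ and $m$, a plain ITA with $10(m+1)$ clocks and the following untimed language: the labels of the computations of $T$ that start with empty stacks and reach the final state in at most $2^m$ steps.
\end{proposition}

\begin{proof}
We may assume that the only instruction leaving the final state is an idle loop labelled $\eps$. It is then enough to consider computations of exactly $2^m$ steps.

Number the states, and let the stack alphabet be $\{1,\dots,g-1\}$. Code a stack $\gamma_1\cdots\gamma_h$, top first, by $t=\sum_j\gamma_jg^{-j}\in[0,1)$. The stack operations become
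\[
\text{push }\gamma:\ gt'=\gamma+t,\qquad
\text{pop }\gamma:\ gt=\gamma+t'\wedge0\le t'<1,\qquad
\text{empty}:\ t=t'=0 .
\]
The pop constraint can be satisfied only if $\gamma$ is the top letter. We thus obtain a linear system of dimension $3$, with one coordinate for the state and one for each stack. From the code of a configuration, its steps are exactly those of $T$.

The ITA guesses $\by_m$ and $\bz_m$. It checks that $\by_m$ codes the initial configuration and that the first coordinate of $\bz_m$ is the final state. It then enters $\mathcal P_m$. Its only final state is $\mathit{out}_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{1.} Membership in NEXPTIME is proved in~\cite{BHS12}, and it also follows from Lemma~\ref{lem:short} with $S$ the set of all configurations. Indeed, one guesses a sequence of $2^{|\A|^{O(1)}}$ transitions and solves the system of linear inequalities on the delays and clock values along it.

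For hardness, let $L$ be in NEXPTIME and let $w$ be an input. There is a two-stack machine of size $O(|w|)$ that pushes $w$ and then can accept within $2^m$ steps if and only if $w\in L$, with $m$ polynomial in $|w|$. Apply Proposition~\ref{prop:sim}.

\emph{2.} For fixed $n$, Theorem~\ref{thm:class} gives nondeterministic logarithmic space. Reachability in directed graphs is a special case.

\emph{3.} The upper bound follows from Theorem~\ref{thm:class}. For the lower bound we use a theorem of Chen, Huang, Kanj and Xia~\cite{CHKX06}: unless ETH fails, no algorithm decides whether a graph with $\nu$ vertices has a clique of size $k$ in time $f(k)\nu^{o(k)}$.

Consider a two-stack machine whose stack letters are the vertices. It first pushes $k\le\nu$ arbitrary vertices. It then repeatedly pops one vertex into its control and moves the remaining ones to the other stack, checking that each is adjacent to the popped vertex. This machine has size $\nu^{O(1)}$, and it accepts, within $O(k^2)$ steps, exactly when a $k$-clique exists. Proposition~\ref{prop:sim} gives a plain ITA of size $\nu^{O(1)}$ with $n=O(\log k)$ clocks. An algorithm running in time $f(n)|\A|^{2^{o(n)}}$ would therefore solve the clique problem in time $f'(k)\nu^{k^{o(1)}}$. \qed

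\medskip
Plain ITA belong to the classes ITA$_-$ and ITA$^+$ of~\cite{BHS12}, and they are polynomial ITA. Moreover, reachability can be expressed in the existential fragment of the logic \tctl$_p$ of~\cite{BHS12}. The NEXPTIME upper bounds proved there are therefore tight.

\begin{corollary}
Reachability for ITA$_-$ and for ITA$^+$, and model checking of existential \tctl$_p$ formulas, are \emph{NEXPTIME}-complete. Reachability for polynomial ITA is \emph{NEXPTIME}-hard.
\end{corollary}

\section{Timed model-checking}\label{sec:mc}

\subsection{Branching time properties with internal clocks}

\begin{definition}[\cite{BHS12}]
The formulas of \tctlint{} are given by
\[
\theta::=p\mid C\bowtie0\mid\neg\theta\mid\theta\wedge\theta\mid\mathsf E\,\theta\until\theta\mid\mathsf A\,\theta\until\theta,
\]
where $p$ is an atomic proposition and $C$ is an expression over the clocks of the ITA.
\end{definition}

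Formulas are evaluated in configurations. The quantifiers $\mathsf E$ and $\mathsf A$ range over \emph{maximal} runs. These are the infinite runs, Zeno or not, and the finite runs that end in a \emph{deadlock}, a configuration from which no discrete step is possible. Every finite run extends to a maximal one. A run satisfies $\varphi\until\psi$ if $\psi$ holds at some position and $\varphi\vee\psi$ holds at all earlier positions, including those inside time steps. We write $\EF\,\psi$ for $\mathsf E\,\mathit{true}\until\psi$. Model checking asks whether the initial configuration satisfies a given formula.

Let \aexp{} be the class of problems decided by alternating Turing machines in time $2^{N^{O(1)}}$ with $N^{O(1)}$ alternations, on inputs of size $N$. It lies between NEXPTIME and EXPSPACE.

\begin{theorem}\label{thm:int}
Model checking \tctlint{} over ITA is \emph{\aexp}-complete.
\end{theorem}

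Fix a formula $\theta$. Put its expressions in $G$, and let $N$ also bound its size. By Lemma~\ref{lem:bisim} and induction, equivalent configurations satisfy the same subformulas of $\theta$. A line may cross doubly exponentially many classes, but the formula distinguishes far fewer parts of it.

\begin{lemma}\label{lem:intervals}
Every line can be partitioned into at most $3^N$ intervals on each of which all subformulas of $\theta$ have constant truth values.
\end{lemma}

\begin{proof}
Refine the partition one subformula at a time, innermost first. Propositions and Boolean connectives require no cut. A constraint cuts an interval into at most three parts.

Consider $\mathsf E\,\varphi\until\psi$ or $\mathsf A\,\varphi\until\psi$, on an interval $I$ where $\varphi$ and $\psi$ are constant. If $\psi$ holds on $I$, both formulas are true there. If neither $\varphi$ nor $\psi$ holds, both are false.

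Otherwise, let $t<t'$ be points of $I$. Prefixing the delay $t'-t$ to a maximal run from $t'$ gives a maximal run from $t$, and it does not change the truth of $\varphi\until\psi$. So the existential formula holds on an initial part of $I$, and the universal formula holds on a final part. Each cuts $I$ into at most two intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
\emph{Witnesses.} The formula $\mathsf E\,\varphi\until\psi$ holds in $s$ if and only if some finite run from $s$ stays in $\varphi\vee\psi$ and ends in $\psi$. The formula $\mathsf A\,\varphi\until\psi$ fails in $s$ if and only if some finite run from $s$ stays in $\neg\psi$ and
\begin{itemize}
\item[(i)] ends in $\neg\varphi$, or
\item[(ii)] ends in a deadlock, or
\item[(iii)] has two visits, other than the first, whose entries are equivalent.
\end{itemize}
Case (iii) accounts for the infinite runs that stay in $\neg\psi$. Such a run has a prefix of this kind because there are finitely many classes. Conversely, by Lemma~\ref{lem:bisim}, the part between the two entries can be imitated forever.

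By Lemma~\ref{lem:intervals}, Lemma~\ref{lem:short} applies to the sets defined by $\varphi\vee\psi$ and by $\neg\psi$, with $J=3^N$. It gives a bound $L=2^{N^{O(1)}}$. In case (iii), let $t$ and $t'$ be the two entries. We shorten separately the part up to $t$, and the part from $t$ to the source of the discrete step that enters $t'$. Since $\beta=\bot$ in $t$, this configuration remains an entry. So in all cases there is a witness with at most $2L+1$ discrete steps.

\emph{Algorithm.} A \emph{symbolic run} is a sequence $s_0,d_0,e_1,s_1,d_1,\dots,e_h,s_h,d_h$. Each $s_i$ is a sample, $d_i$ is a test delay for $s_i$, and the transition $e_{i+1}$ leads from $s_i+d_i$ to a configuration equivalent to $s_{i+1}$. By Lemmas~\ref{lem:bisim} and~\ref{lem:sample}, runs and symbolic runs from a sample meet the same sequences of classes, with the same transitions.

We describe a recursive procedure that verifies a claimed truth value of a subformula in a sample $s$. Atomic formulas are evaluated directly, and Boolean connectives are handled by branching.

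To verify that an $\mathsf E$-formula is true, or that an $\mathsf A$-formula is false, the procedure guesses existentially a sequence as above, with $s_0=s$ and $h\le2L+1$. This takes $2^{N^{O(1)}}$ bits. It then chooses universally one of the following checks:
\begin{itemize}
\item for some $i$ and some $C\in H$, that $e_{i+1}$ can be fired from $s_i+d_i$, and that the result agrees with $s_{i+1}$ on the state, on $\beta$ and on the sign of $C$;
\item for some $i$ and some test delay $d\le d_i$, that $s_i+d$ satisfies $\varphi\vee\psi$ (for $\mathsf E$) or $\neg\psi$ (for $\mathsf A$);
\item that the final condition of the witness holds, where an equivalence is again checked by choosing $C\in H$ universally.
\end{itemize}
To evaluate a subformula in $s_i+d$, the procedure guesses a sample $t$. It then branches universally, either to compare $t$ and $s_i+d$ as in the first check, or to make the recursive call on $t$. The opposite truth values are verified by the dual computation.

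Each operator of $\theta$ costs a bounded number of alternations and, by Lemma~\ref{lem:sample}, time $2^{N^{O(1)}}$. This proves the upper bound.

\emph{Hardness.} Berman~\cite{Ber80} proved that the first-order theory of $(\R,+,<)$ is complete for alternating exponential time with linearly many alternations. By padding, it is \aexp-hard. Take a prenex sentence $Q_1t_1\cdots Q_rt_r\,\psi$.

Consider the plain ITA $q_1\to q_2\to\dots\to q_{2r+1}$, where $q_i$ has level $i$ and there are no guards. We use state names as propositions. Let $\theta_{r+1}$ be $\psi$ with each $t_i$ replaced by $x_{2i-1}-x_{2i}$, and put
\[
\theta_i=\EF(q_{2i+1}\wedge\theta_{i+1})\ \text{ if }Q_i=\exists,
\qquad
\theta_i=\neg\EF(q_{2i+1}\wedge\neg\theta_{i+1})\ \text{ if }Q_i=\forall .
\]
From any configuration in $q_{2i-1}$, the automaton can reach $q_{2i+1}$ with any real value of $x_{2i-1}-x_{2i}$, and the lower clocks do not change. So $\theta_1$ holds initially if and only if the sentence is true.
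\end{proof}

One may prefer to call a configuration a deadlock only if no discrete step is possible even after a delay. The proof is then the same, except that the deadlock check also ranges over test delays.

\subsection{Undecidability of \tctl}

We now consider the formulas built from atomic propositions with $\neg$, $\wedge$, $\EF$ and $\EF_{=K}$, for $K\in\N$. The formula $\EF_{=K}\,\theta$ holds in $s$ if some run of duration exactly $K$ from $s$ ends in a configuration that satisfies $\theta$. These formulas belong to the \tctl{} of~\cite{ACD93}. In the \tctl{} of~\cite{HNSY94}, they can be written with a single formula clock.

\begin{theorem}\label{thm:tctl}
Model checking this fragment of \tctl{} is undecidable for ITA with two clocks.
\end{theorem}

The number of clocks is optimal. An ITA with one clock only compares it with constants and sets it to constants. It can thus be turned into a timed automaton, to which the region method~\cite{ACD93} applies.

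Call $R\subseteq\R^2$ \emph{definable} if there are a two-clock ITA, a formula $\theta$, and an urgent state $r$ of level $2$ without incoming transitions, such that $(r,(x,y),\bot)\models\theta$ if and only if $(x,y)\in R$. All constructions below are effective, and every bounded set comes with an explicit bound.

\begin{lemma}\label{lem:gadgets}
Definable sets are closed under Boolean operations. Moreover, the following sets are definable, where $R$ is any bounded definable set:
\begin{itemize}
\item[(a)] the set of solutions of a constraint;
\item[(b)] $\{(x,y)\mid\exists y'\ (x,y')\in R\}$;
\item[(c)] $\{(x,y)\mid\exists(x',y')\in R\ \ ax+ey=a'x'+y'\}$, for $a,a'\in\Q$ and $e\in\{0,1\}$;
\item[(d)] $\Div_c=\{(x,y)\in(0,1]^2\mid y\in\{cx,2cx,3cx,\dots\}\}$, for an integer $c\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Each construction adds a new entry state $r$ and a few new states, which are lazy and of level $2$ unless stated otherwise. They lead to the entry $r_1$ of an automaton already built, whose formula is $\theta_1$. Since $r_1$ is urgent and has no other incoming transition, a run is in $r_1$ only at the instant when it leaves the new part.

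Complement is negation. For an intersection, link $r$ to the entries $r_1,r_2$ of two disjoint automata and take $\EF(r_1\wedge\theta_1)\wedge\EF(r_2\wedge\theta_2)$.

(a) Link $r$ to a sink $r_1$ by a transition guarded by the constraint, and take $\EF\,r_1$.

(b) Let $K$ bound the coordinates of the points of $R$. Use $r\tr{x_2:=-K}g\to r_1$ and the formula $\EF(r_1\wedge\theta_1)$.

(c) Let $K\in\N$ bound $|x'|$, $|a'x'+y'|$ and $|(a'-1)x'+y'|$ on $R$. Use
\[
r\longrightarrow g_1\tr{x_2=K-ax_1,\ \ x_1:=-K}g_2\longrightarrow g_3\tr{x_2:=(1-a')x_1-K}g_4\longrightarrow r_1 .
\]
Here $g_2$ has level $1$, the state $g_3$ is urgent, and the first transition resets $x_2$ if $e=0$. A run from $(x,y)$ that reaches $r_1$ with values $(x',y')$ spends
\[
K-ax-ey,\qquad K+x',\qquad K+(a'-1)x'+y'
\]
time units in $g_1$, $g_2$ and $g_4$ respectively. The total is $3K$ if and only if $ax+ey=a'x'+y'$. If this equality holds and $(x',y')\in R$, the three durations are nonnegative, so the run exists. Take $\EF_{=3K}(r_1\wedge\theta_1)$.

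(d) Use
\[
r\tr{0<x_1\le1\,\wedge\,0<x_2\le1}g_1\tr{x_2=1,\ \ x_2:=0}g_2\tr{x_2=cx_1}r_1,
\]
where $r_1$ is an urgent sink. Add a loop on $g_2$ with guard $x_2=cx_1$ and update $x_2:=0$. The possible durations are $1-y+jcx$ for $j\ge1$. Take $\EF_{=1}\,r_1$.
\end{proof}

A set $P\subseteq\R$ is \emph{definable} if it is bounded and $P\times\{0\}$ is definable. Lemma~\ref{lem:gadgets} has the following consequences.
\begin{itemize}
\item If $P$ is definable, so is $\{(x,y)\mid ax+by\in P\}$, for all $a,b\in\Q$. Apply (c) to $P\times\{0\}$, after dividing by $b$ if $b\neq0$. In particular, nonzero rational multiples of $P$ are definable.
\item The image of a bounded definable $R\subseteq\R^2$ under $(x,y)\mapsto ax+by$ is definable. Use (c) and a scaling if $b\ne0$, and (b) and a scaling if $b=0\neq a$.
\item Hence the sum $P+P'$ of two definable sets is definable, being an image of $P\times P'$.
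\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:tctl}]
\emph{An undecidable theory.} For $a,b,c\in\N$, let $T(a,b,c)$ mean that $a<b$, $c<b$, and $b-a$ divides $b-c$. In the structure $(\N,T)$, the relation $a<b$ is defined by $\exists c\,T(a,b,c)$. For $c<a<b$, we have $b+c=2a$ if and only if $c$ is the largest $c'<a$ with $T(a,b,c')$. So the relation $b+c=2a$ is first-order definable. It defines doubling, and then addition. Addition and $T$ define divisibility.

Multiplication is first-order definable from addition and divisibility~\cite{Rob49}, so the theory of $(\N,T)$ is undecidable. Since equality is definable from $<$, we may assume that every atomic formula is $T$ applied to three distinct variables.

\emph{Coding tuples.} Let $\Phi$ be a sentence with variables $t_1,\dots,t_h$, and let $p>2^{h+2}$ be a prime. The set $U=\{1/j\mid j\ge1\}$ is definable, as the first projection of $\Div_1\cap\{y=1\}$. The set $\Pi=\{p^{-a}\mid a\in\N\}$ is also definable. It is obtained by removing from $U$ the first projection of
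\[
\{(x,y)\in\Div_1\mid y\in U,\ y<1,\ py\notin U\},
\]
because an integer is a power of $p$ exactly when all its divisors greater than $1$ are multiples of $p$. So for each $I\subseteq\{1,\dots,h\}$, the sum $S_I=\sum_{i\in I}2^i\,\Pi$ is definable.

If a finite sum $\sum_a d_ap^{-a}$, with integers $|d_a|<p$, is zero, then every $d_a$ is zero. We call the use of this fact \emph{comparing digits}. It shows that
\[
\kappa(a_1,\dots,a_h)=\sum_{i=1}^h2^ip^{-a_i}
\]
is a bijection from $\N^h$ to $S_{\{1,\dots,h\}}$. For each subformula $\Theta$ of $\Phi$, we prove that the set $P_\Theta$ of codes of tuples satisfying $\Theta$ is definable.

\emph{Connectives and quantifiers.} Boolean connectives are Boolean operations inside $S_{\{1,\dots,h\}}$. For an existential quantifier, the injectivity of $\kappa$ gives
\[
P_{\exists t_i\Theta}=2^i\,\Pi+\{x\in S_{\{1,\dots,h\}\setminus\{i\}}\mid\exists y\in\Pi\ \ x+2^iy\in P_\Theta\}.
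\]

\emph{Atomic formulas.} Consider $T(t_i,t_j,t_l)$. The set $D=\{p^{-a}-p^{-b}\mid a<b\}$ is definable, as an image of $\{(x,y)\in\Pi^2\mid x>y\}$. For two of its elements,
\[
\frac{p^{-c}-p^{-d}}{p^{-a}-p^{-b}}=p^{\,b-d}\,\frac{p^{\,d-c}-1}{p^{\,b-a}-1}.
\]
This number is an integer not divisible by $p$ if and only if $b=d$ and $b-a$ divides $b-c$. Hence
\[
(D^2\cap\Div_1)\setminus\Div_p=\{(p^{-a}-p^{-b},\ p^{-c}-p^{-b})\mid T(a,b,c)\}.
\]
Put $\omega(a,b,c)=2^ip^{-a}+2^lp^{-c}-(2^i+2^l)p^{-b}$. Taking the image under $2^ix+2^ly$, we see that $V=\{\omega(a,b,c)\mid T(a,b,c)\}$ is definable. Therefore so is
\[
P=\{x\mid\exists y\in\Pi\ \ x-2^jy\in S_{\{i,l\}}\ \wedge\ x-(2^i+2^j+2^l)y\in V\}.
\]
Writing $y=p^{-b}$, we find that $P$ consists of the numbers $2^ip^{-a}+2^jp^{-b}+2^lp^{-c}$ such that $\omega(a,b,c)\in V$.

Suppose that $\omega(a,b,c)=\omega(a',b',c')$ with $T(a',b',c')$, and compare digits. On the right, the digit at $b'$ is $-(2^i+2^l)$. On the left, only the digit at $b$ can be negative, so $b=b'$. The remaining terms give $a=a'$ and $c=c'$. Thus $\omega(a,b,c)\in V$ if and only if $T(a,b,c)$, and
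\[
P_{T(t_i,t_j,t_l)}=P+S_{\{1,\dots,h\}\setminus\{i,j,l\}}.
\]

\emph{Conclusion.} The sentence $\Phi$ is true if and only if $\kappa(0,\dots,0)\in P_\Phi$. Take the automaton, the entry $r$ and the formula $\theta$ that define $P_\Phi$. Add an urgent initial state of level $2$, with a transition to $r$ that sets $x_1:=\kappa(0,\dots,0)$. The resulting ITA satisfies $\EF(r\wedge\theta)$ if and only if $\Phi$ is true.
\end{proof}

\section{Language properties}\label{sec:lang}

\subsection{The class automaton has optimal size}

\begin{proposition}\label{prop:nfa}
For all $\sigma\ge m\ge2$, there is a plain ITA of size $\sigma^{O(1)}$ with $10(m+1)$ clocks such that every nondeterministic finite automaton for its untimed language has at least $\sigma^{2^{m-1}-1}$ states. So the bound $|\A|^{2^{O(n)}}$ of Theorem~\ref{thm:class} is optimal.
\end{proposition}

\begin{proof}
Over an alphabet of $\sigma$ letters, consider the machine that reads letters and pushes them, switches mode, reads letters and pops them, and finally tests for emptiness. Proposition~\ref{prop:sim} gives an ITA for the language $\{w\tilde w\mid 2|w|+2\le2^m\}$, where $\tilde w$ is the reversal of $w$.

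If $w$ and $w'$ are distinct words of length $2^{m-1}-1$, then $w\tilde w'$ is not in this language. So accepting paths for $w\tilde w$ and $w'\tilde w'$ are in different states after reading their first halves.
\end{proof}

\subsection{The hierarchy of clocks is strict}

\begin{proposition}
For every $n\ge2$, some timed language is accepted by an ITA with $n$ clocks and by no ITA with $n-1$ clocks.
\end{proposition}

\begin{proof}
Let $L_n$ consist of the timed words with $2n$ letters $a$ whose successive delays are
\[
d_1,\dots,d_n,\ 1-d_n,\ d_1,\dots,d_{n-1},\qquad\text{with }\mathbf d=(d_1,\dots,d_n)\in(0,1)^n .
\]
An ITA with $n$ clocks reads the $i$th letter at level $i$, with guard $0<x_i<1$, for each $i\le n$. It then stays at level $n$. It reads the remaining letters with the guards $x_n=1$, $x_n=x_1$, \dots, $x_n=x_{n-1}$, and it resets $x_n$ on each of them.

Suppose that an ITA with $n-1$ clocks accepts $L_n$. Fix a finite sequence of its transitions, possibly including $\eps$-transitions, from the initial state to a final state. The vectors of delays of the runs along this sequence form a convex set. The vector $\mathbf d$, and the valuation $v\in\R^{n-1}$ just after the $n$th letter, are affine functions of these delays. So the pairs $(v,\mathbf d)$ form a convex set.

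If two of these runs have the same $v$, we can splice the first half of one to the second half of the other. The second half of a word of $L_n$ determines $\mathbf d$, so both runs have the same $\mathbf d$. The projection $(v,\mathbf d)\mapsto v$ is thus injective on the convex set, which therefore has dimension at most $n-1$. Hence the vectors $\mathbf d$ obtained along one sequence lie in a hyperplane of $\R^n$. There are countably many sequences, and countably many hyperplanes cannot cover $(0,1)^n$.
\end{proof}

\section{Auxiliary clocks}\label{sec:aux}

In the model of~\cite{BHJL16}, each level $j$ has a set $X_j$ of clocks, consisting of the \emph{main} clock $x_j$ and of \emph{auxiliary} clocks. There are no policies. Each state chooses one clock of its level to be active. Expressions still range over main clocks. Consider a transition from level $k$ to level $k'$.
\begin{itemize}
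\item Its guard may compare two clocks of $X_k$. It may also contain constraints $C\bowtie0$ of level at most $k$, with $x_k$ replaced by any clock of $X_k$.
\item For $j\le\min(k,k')$, each clock of $X_j$ is left unchanged, or is assigned an expression of level less than $j$, or receives a copy of a clock of $X_j$. A copy into $x_j$ is allowed only when $j=k=k'$. All higher clocks become null.
\end{itemize}

\begin{theorem}\label{thm:aux}
Reachability for ITA with auxiliary clocks is \emph{EXPSPACE}-complete, already with two auxiliary clocks in total. With $n$ levels and $c$ clocks, it can be decided in nondeterministic space $c\,2^{O(n)}\log|\A|$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} We adapt Section~\ref{sec:class}, as~\cite{BHJL16} adapts the class graph of~\cite{BHS12}. Let $R_j$ consist of $0$ and of the expressions assigned to clocks of $X_j$, and define $G$, $M$ and $H$ as before.

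Two configurations with the same state, of level $k$, are equivalent if for each $j\le k$ they induce the same preorder on the clocks of $X_j$ and the $j$-roots taken together. As before, they then agree on the signs of all expressions of $H$. By (H2), they also induce the same preorders for $j>k$, where all clocks equal the root $0$.

Equivalent configurations satisfy the same guards. Time steps are matched as in Lemma~\ref{lem:bisim}, with a bijection that also matches the values of the clocks of $X_k$.

Consider a discrete step to level $k'$, and let $j\le k'$. No copy is made into $x_1,\dots,x_{j-1}$. So these clocks are transformed by some $\mu\in M$ that fixes $x_j,\dots,x_n$. The new value of a $j$-root $\rt(C)$ is then the old value of the $j$-root $\rt(C[\mu])$. The new value of a clock of $X_j$ is the old value of a clock of $X_j$, or of some $D\in R_j$, and $D=\rt(x_j-D)$ is a $j$-root. So the old preorder at level $j$ determines the new one. This proves Lemma~\ref{lem:bisim} for the extended model.

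In a sample, each clock of $X_j$ now takes a value $\rho+\frac{i}{c+1}(\rho'-\rho)$ or $\rho\pm i$, where $\rho,\rho'$ are values of $j$-roots and $0\le i\le c$. This leaves enough room to order the clocks between two roots. For test delays, the set $B$ also contains the values of the clocks of the current level that exceed the active one. Lemma~\ref{lem:sample} then holds with the same proof, and names take $c\,2^{O(n)}\log|\A|$ bits. We conclude as in Theorem~\ref{thm:class}. Savitch's theorem~\cite{Sav70} gives membership in EXPSPACE.

\emph{Hardness.} Consider a deterministic Turing machine that uses $2^m$ cells on a given input, with $m$ polynomial in the input length. Write its configurations as words of length $2^m$ over $\{0,\dots,g-1\}$. A number $t\in[0,1)$ represents the word formed by its first $2^m$ digits in base $g$, numbered from $0$.

The finite control of the ITA works at level $m+1$. This level has a main clock $x$, which is active in all its states, and two auxiliary clocks $y_{\mathrm{old}}$ and $y_{\mathrm{new}}$. The clocks $x_1,\dots,x_m$ hold the bits of an index $i=\sum_j2^{j-1}x_j$. The control can test, reset and increment this index by guards and constant updates. It can also store an arbitrary number of $[0,1)$ in $y_{\mathrm{new}}$: it resets $x$, waits, and performs $y_{\mathrm{new}}:=x$ under the guard $x<1$.

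The control reads digit $i$ of $y\in\{y_{\mathrm{old}},y_{\mathrm{new}}\}$ as follows. Consider the linear system on pairs $(t,j)$ that has an idle rule and, for each digit $\eta$, the rule
\[
gt=\eta+t'\ \wedge\ t'<1\ \wedge\ j'=j-1 .
\]
For $t\in[0,1)$, a path of $2^m$ steps from $(t,i)$ to $(t',0)$ exists if and only if $t'$ is the fractional part of $g^it$. The control resets $x$, waits, and moves to the next level under the guard $x=y$. The automaton then guesses $\by_m=(x,i)$ and $\bz_m=(t',0)$, and crosses the module $\mathcal P_m$ of Lemma~\ref{lem:double}. It returns to level $m+1$ through a transition guarded by $\gamma\le gt'<\gamma+1$, which tells the control the digit $\gamma$. Each place where a digit is read has its own copy of the module. Reading changes neither the auxiliary clocks nor the index.

The ITA first guesses $y_{\mathrm{new}}$ and scans its digits to check that it represents the initial configuration. It then repeats the following round. It sets $y_{\mathrm{old}}:=y_{\mathrm{new}}$, guesses a new $y_{\mathrm{new}}$, and scans the digits of both clocks for $i=0,\dots,2^m-1$. During the scan it checks that the second word is the successor of the first, which only requires remembering a window of constant size. It moves to its target state when a completed scan has found an accepting configuration.

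This ITA has polynomial size, and it reaches its target if and only if the Turing machine accepts.
\end{proof}

\section{Conclusion}

Reachability for ITA is NEXPTIME-complete, and it is NL-complete for a fixed number of clocks. With $n$ clocks, the exponent $2^{\Theta(n)}$ is the right one: unconditionally for the size of the class automaton, and under ETH for the running time. Constraints on model clocks give branching time logic the complexity of real addition, while a single formula clock makes it undecidable. Auxiliary clocks raise the complexity of reachability to EXPSPACE.

Some questions remain open. For polynomial ITA, we have only narrowed the gap: reachability is NEXPTIME-hard, and it is in EXPSPACE by~\cite{BH22}. We have not determined the complexity of reachability with exactly one auxiliary clock, nor that of the universal fragment of \tctl$_p$. Finally, our proof of Theorem~\ref{thm:tctl} uses punctual modalities, and we do not know whether they are necessary.

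\end{document}
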